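\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\GL}{\mathrm{GL}}

\title[General Frobenius algebras]{The Hochschild cohomology ring of a general
Frobenius algebra need not be a Batalin-Vilkovisky algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambre, Zhou and Zimmermann, and independently Volkov, constructed a
Batalin-Vilkovisky operator on the Hochschild cohomology of Frobenius algebras
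with semisimple Nakayama automorphism. We show that their conclusion can fail
generically. Over any algebraically closed field, and for infinitely many $n$,
the variety of $n$-dimensional algebras has an irreducible component whose
general member is a Frobenius algebra admitting no Batalin-Vilkovisky operator
on its Hochschild cohomology. The dimensions of these components grow like
$n^3$, and each component contains a symmetric algebra. In positive
characteristic we also give rigid examples.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology $HH^*(A)$ of an algebra $A$ carries a cup product and
a Lie bracket \cite{Ger1}. For some algebras the bracket measures how far a
square zero operator of degree $-1$ is from being a derivation of the product.
One then calls $HH^*(A)$ a Batalin-Vilkovisky algebra, or BV algebra.

T.~Tradler found such an operator for symmetric algebras \cite{Tr}.
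T.~Lambre, G.~Zhou and A.~Zimmermann \cite{LZZ} and Y.~Volkov \cite{Vo}
extended this to Frobenius algebras with semisimple Nakayama automorphism.
N.~Kowalzig and U.~Kr\"ahmer had obtained the analogue for twisted Calabi-Yau
algebras \cite{KK}; see also \cite{Ko}. Beyond the semisimple case, X.~Bian,
T.~Itagaki, W.~Kou, W.~Lyu and G.~Zhou recently proved that all self-injective
Nakayama algebras have BV Hochschild cohomology \cite{BIKLZ}.

The introduction of \cite{LZZ} presents semisimplicity as an open condition and
infers that most self-injective algebras have BV Hochschild cohomology. An
isolated exception would not contradict this, since it might disappear under a
small deformation. The question is whether the BV property is dense among
Frobenius algebras. We show that it is not. Let $\Alg_n$ denote the variety of
unital associative multiplications on $k^n$.

\begin{Thm}\label{main}
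Let $k$ be an algebraically closed field, let $m\geq4$ and put $n=9150(m+1)$.
Then $\Alg_n$ has an irreducible component $Z$ with the following properties.
\begin{enumerate}
\item $Z$ contains a non-empty open subset $\mathcal U$ of $\Alg_n$ such that
every $A\in\mathcal U$ is a Frobenius algebra and $HH^*(A)$ is not a BV algebra.
\item $\dim Z\geq m^3$.
\item $Z$ contains a symmetric algebra which is a smooth point of $\Alg_n$.
\end{enumerate}
\end{Thm}

By \cite{LZZ}, no algebra in $\mathcal U$ has a semisimple Nakayama
automorphism. So (1) shows that neither semisimplicity nor the BV property is
dense among Frobenius algebras, and (3) shows that neither is open. Since
$\dim\Alg_n\leq n^3$, part (2) says that these components are, up to a constant
factor, as large as any.

In positive characteristic the open set can be a single orbit.

\begin{Thm}\label{rigid}
Over every algebraically closed field of positive characteristic there is a
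Frobenius algebra $A$ with $HH^2(A)=0$ such that $HH^*(A)$ is not a BV algebra.
\end{Thm}

All our algebras are trivial extensions $T_\sigma(B)$ of an algebra $B$, twisted
by an automorphism $\sigma$. A Jordan block of $\sigma$ on $HH^*(B)$ obstructs a
BV structure. Usually such a block can be removed by perturbing $\sigma$ or $B$,
and the main work is to prevent this. We construct a rigid algebra whose outer
derivations form the Heisenberg Lie algebra, and we determine all deformations
of the resulting twisted trivial extensions. The exact sequence used to analyse
$T_\sigma(B)$ is a graded piece of that of C.~Cibils, E.~Marcos, M.~J.~Redondo
and A.~Solotar \cite{CMRS}.

The paper has five sections. Section~\ref{s1} fixes conventions and recalls how
to recognise open subsets of $\Alg_n$. Section~\ref{s2} gives the obstruction
and describes $HH^2(T_\sigma(B))$. Section~\ref{s3} constructs the algebras we
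need. Theorem~\ref{main} is proved in Section~\ref{s4}, and Theorem~\ref{rigid}
in Section~\ref{s5}.

Throughout, $k$ is algebraically closed, algebras are finite dimensional,
$\ot=\ot_k$ and $D=\Hom_k(-,k)$. Modules are right modules unless stated
otherwise, and paths are composed from left to right.

\begin{Rem}
These results fall short of a characterisation of the Frobenius algebras with BV
Hochschild cohomology. They also leave open what happens on the Frobenius
components of largest dimension, and whether Theorem~\ref{rigid} holds in
characteristic zero.
\end{Rem}

\section{Batalin-Vilkovisky structures and the variety of algebras}\label{s1}

\subsection{Batalin-Vilkovisky algebras}

We use the complex $C^j(A)=\Hom_k(A^{\ot j},A)$ with differential
\begin{multline*}
\delta f(a_0,\dots,a_j)=a_0f(a_1,\dots,a_j)
+\sum_{i=1}^{j}(-1)^if(a_0,\dots,a_{i-1}a_i,\dots,a_j)\\
+(-1)^{j+1}f(a_0,\dots,a_{j-1})a_j
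\end{multline*}
and cup product
$(f\cup g)(a_1,\dots,a_{i+j})=f(a_1,\dots,a_i)g(a_{i+1},\dots,a_{i+j})$.
The bracket with a derivation $d$ is
$$[d,f]=d\circ f-\sum_i f\circ(\id\ot\cdots\ot d\ot\cdots\ot\id).$$

\begin{Def}
$HH^*(A)$ is a \emph{BV algebra} if there is a linear operator $\Delta$ of
degree $-1$ with $\Delta^2=0$ and
$$[x,y]=(-1)^{|x|+1}\big(\Delta(x\cup y)-\Delta(x)\cup y
-(-1)^{|x|}x\cup\Delta(y)\big)$$
for all homogeneous $x,y$.
\end{Def}

We shall only use the case $|x|=1$, namely
\begin{equation}\label{bv}
[x,y]=\Delta(x\cup y)-\Delta(x)\cup y+x\cup\Delta(y).
\end{equation}
Other sign conventions do not affect the argument.

We call $B$ \emph{triangular} if $B=R\oplus J$, where $J$ is the radical,
$R=\bigoplus ke_i$ is spanned by orthogonal idempotents, and the oriented graph
with an edge $i\to j$ whenever $e_iJe_j\neq0$ has no oriented cycle. For any
bimodule $N$, the groups $H^*(B,N)$ are then computed by the reduced complex
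\cite{Ci}
\begin{equation}\label{reduced}
\Hom_{R^e}(J^{\ot_R *},N).
\end{equation}
Tensor products of triangular algebras are triangular. A connected triangular
algebra has centre $k$.

\subsection{The variety of algebras}

Let $\Ass_n$ be the closed subscheme of $\Hom_k(k^n\ot k^n,k^n)$ defined by
associativity. The unital multiplications form the open subset $\Alg_n$. The
tangent space of $\Ass_n$ at $A$ is the space $Z^2(A)$ of $2$-cocycles, and the
differential of the orbit map $\GL_n\to\Ass_n$ has the coboundaries as its image
\cite{Ga,Ger2}. The following lemma is standard.

\begin{Lem}\label{open}
Let $X$ be a smooth irreducible variety and $F\colon X\to\Ass_n$ a morphism such
that $dF_x$ maps onto $Z^2(F(x))$ for every $x\in X$. Then $\Ass_n$ is smooth
along $F(X)$, the map $F$ is open, and the closure of $F(X)$ is an irreducible
component.
\end{Lem}

\begin{proof}
Let $y=F(x)$ and $d=\dim Z^2(y)$. Choose a smooth locally closed subvariety $X'$
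through $x$ whose tangent space maps isomorphically onto $Z^2(y)$. There are
surjections
$$k[[t_1,\dots,t_d]]\to\widehat{\mathcal O}_{\Ass_n,y}\to
\widehat{\mathcal O}_{X',x}\simeq k[[t_1,\dots,t_d]].$$
A surjective endomorphism of a noetherian ring is bijective, so $\Ass_n$ is
smooth at $y$. Thus $F$ is a submersion of smooth varieties and is open. The
closure of a non-empty irreducible open subset is a component.
\end{proof}

\section{The Hochschild cohomology of a twisted trivial extension}\label{s2}

\subsection{The decomposition by weights}

Let $\sigma$ be an automorphism of an algebra $B$. The space $DB$ is a bimodule
by $(amb)(c)=m(bca)$. Let $M$ be the same space with the action
$a\cdot m\cdot b=am\sigma(b)$, and put
$$A=T_\sigma(B)=B\oplus M,\qquad M\cdot M=0.$$
The linear form $\tau(b,m)=m(1)$ satisfies
$$\tau\big((b,m)(b',m')\big)=m'(b)+m(\sigma(b')).$$
Hence $A$ is a Frobenius algebra with Nakayama automorphism
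$(b,m)\mapsto(\sigma^{-1}(b),m\circ\sigma)$. It is symmetric if $\sigma=\id$.

On either side, $M$ is isomorphic to $DB$ as a module. The endomorphisms of the
left module $M$ are the right multiplications by elements of $B$, and vice
versa. Both actions are faithful.

Grade $A$ by placing $B$ in degree $0$ and $M$ in degree $1$. A cochain has
\emph{weight} $w$ if it raises degrees by $w$. The differential preserves
weights, so $HH^*(A)=\bigoplus_w HH^*(A)_w$. The Euler derivation $E(b,m)=(0,m)$
satisfies $[E,f]=wf$ for $f$ of weight $w$.

Restricting the arguments to $B$ and projecting the values to $A/M=B$ gives a
homomorphism of differential graded algebras $r\colon C^*(A)\to C^*(B)$, with
$r(E)=0$. In weight $0$ we get an exact sequence of complexes
\begin{equation}\label{ses}
0\to K_\sigma^*\to C^*(A)_0\xrightarrow{\ r\ }C^*(B)\to0,
\end{equation}
where
$$K_\sigma^{j+1}=\bigoplus_{i=0}^{j}
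\Hom_k(B^{\ot i}\ot M\ot B^{\ot(j-i)},M).$$

\subsection{The connecting homomorphism}

For $y\in C^j(B)$ define $\rho_\sigma(y),\lambda_\sigma(y)\in K_\sigma^{j+1}$ by
\begin{align*}
\rho_\sigma(y)(m,b_1,\dots,b_j)&=m\cdot y(b_1,\dots,b_j),\\
\lambda_\sigma(y)(b_1,\dots,b_j,m)&=(-1)^jy(b_1,\dots,b_j)\cdot m,
\end{align*}
all other components being zero. Since $M\cdot M=0$, we have
\begin{equation}\label{euler}
E\cup f=\rho_\sigma(r(f))\qquad\text{for all }f\in C^*(A)_0.
\end{equation}
In particular $\rho_\sigma$ anticommutes with $\delta$ and induces a map
$HH^j(B)\to H^{j+1}(K_\sigma)$.

If a cocycle $y$ is extended by zero to a cochain of weight $0$, the coboundary
of the extension is $\rho_\sigma(y)-\lambda_\sigma(y)$. So the connecting
homomorphism of \eqref{ses} is $\partial_\sigma=\rho_\sigma-\lambda_\sigma$.

We write $\sigma_*y=\sigma\circ y\circ(\sigma^{-1})^{\ot j}$ for the action of
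$\sigma$ on $C^j(B)$ and on $HH^j(B)$.

\begin{Prop}\label{connecting}
On $HH^*(B)$ we have $\partial_\sigma=\rho_\sigma\circ(1-\sigma_*^{-1})$.
\end{Prop}

\begin{proof}
First let $\sigma=\id$; this case goes back to \cite{CMRS}. The pairing
$\tau(a_0f(a_1,\dots,a_j))$ identifies $C^*(A)$ with the dual of the Hochschild
chain complex of $A$. It identifies $C^*(A)_0$ with the dual of the subcomplex
$C'_*$ of chains having exactly one factor in $M$, and $r$ with the dual of the
inclusion
$$\iota\colon M\ot B^{\ot *}\to C'_*.$$
Let $t$ be the signed cyclic operator. Then $C'_*/(1-t)C'_*$ is a quotient
complex \cite[\S2.1]{Lo}. In degree $j$, the operator $t$ has $t^{j+1}=1$ and
permutes cyclically the $j+1$ summands given by the position of $M$. Hence the
composite of $\iota$ with the quotient map is an isomorphism. So $r$ is a split
epimorphism of complexes, and $\rho_{\id}=\lambda_{\id}$ on cohomology.

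For general $\sigma$, define $\theta\colon K_{\id}\to K_\sigma$ by applying
$\sigma$ to the arguments on the right of $M$:
$$(\theta\varphi)(b_1,\dots,b_i,m,c_1,\dots,c_l)=
\varphi(b_1,\dots,b_i,m,\sigma c_1,\dots,\sigma c_l).$$
This is an isomorphism of complexes. We have
$\rho_\sigma(y)=\theta\rho_{\id}(\sigma_*y)$ and
$\lambda_\sigma(y)=\theta\lambda_{\id}(y)$. On cohomology it follows that
$\lambda_\sigma(y)=\theta\rho_{\id}(y)=\rho_\sigma(\sigma_*^{-1}y)$.
\end{proof}

\subsection{An obstruction to BV structures}

\begin{Thm}\label{obstruction}
Suppose that $B$ has centre $k$ and that there is an algebra homomorphism
$\chi\colon B\to k$ with $\chi\circ\sigma=\chi$. If $HH^*(T_\sigma(B))$ is a BV
algebra, then
$$\ker(\sigma_*-1)\cap\im(\sigma_*-1)=0\qquad\text{in }HH^*(B).$$
\end{Thm}

\begin{proof}
Let $\Delta$ be a BV operator and put $z=\Delta(E)$. This is a central element
of $A$, so $r(z)\in k$.

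Regard $\chi$ as a non-zero element of $M$. Then
$b\cdot\chi=\chi(b)\chi=\chi\cdot b$ for $b\in B$, so $\chi\in HH^0(A)$. We have
$E\cup\chi=0$, $\Delta(\chi)=0$ and $[E,\chi]=\chi$. Now \eqref{bv} gives
$\chi=-z\chi=-r(z)\chi$. Thus $r(z)=-1$.

Let $y$ be a homogeneous class in $\ker(\sigma_*-1)\cap\im(\sigma_*-1)$. By
Proposition~\ref{connecting}, $\partial_\sigma y=0$. So $y=r(\tilde y)$ for some
$\tilde y\in HH^*(A)_0$. We can also write $y=(1-\sigma_*^{-1})x$, and then
$\rho_\sigma(y)=\partial_\sigma x$. This class maps to zero in $HH^*(A)$, so
$E\cup\tilde y=0$ by \eqref{euler}. Since $\tilde y$ has weight $0$, also
$[E,\tilde y]=0$. Identity \eqref{bv} becomes
$$z\cup\tilde y=E\cup\Delta(\tilde y).$$
Applying the ring homomorphism $r$ gives $-y=0$.
\end{proof}

\begin{Rem}
The Nakayama automorphism of any Frobenius algebra acts trivially on its
Hochschild cohomology \cite{SA}. The Jordan blocks above are therefore
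invisible in its action on $HH^*(A)$. They appear only on $HH^*(B)$.
\end{Rem}

\subsection{The second cohomology group}

\begin{Prop}\label{hh2}
Let $B$ be triangular and let $\sigma$ permute the idempotents $e_i$. Suppose
that
\begin{equation}\label{depth}
\Hom_B(DB,B)=0=\Ext^1_B(DB,B).
\end{equation}
Then $HH^2(A)=HH^2(A)_0$, and the sequence
$$HH^1(B)\xrightarrow{\ \rho_\sigma\ }HH^2(A)\xrightarrow{\ r\ }HH^2(B)$$
is exact.
\end{Prop}

\begin{proof}
A $2$-cocycle is a sum of cocycles of weights $1,0,-1,-2$. Let $f$ be one of
these. Below, $b,c,c'\in B$ and $m,m'\in M$.

\emph{Weight $1$.} These classes form $H^2(B,M)$, which we compute by
\eqref{reduced}. If $e_i(J\ot_RJ)e_j\neq0$, there is a path of positive length
from $i$ to $j$. If $e_i\cdot M\cdot e_j=D(e_{\sigma(j)}Be_i)\neq0$, there is a
path from $\sigma(j)$ to $i$. Both together give a path of positive length from
$\sigma(j)$ to $j$. Its translates under $\sigma$ would form an oriented cycle.
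So $H^2(B,M)=0$.

\emph{Weight $-2$.} The only component is $M\ot M\to B$. The equation
$\delta f(m,m',c)=0$ says that $f(m,-)$ belongs to $\Hom_B(M,B)=0$. So $f=0$.

\emph{Weight $-1$.} There are three components
$$f_1\colon B\ot M\to B,\qquad f_2\colon M\ot B\to B,\qquad
f_3\colon M\ot M\to M.$$
The equation $\delta f(m,c,c')=0$ says that $f_2$ is a $1$-cocycle of the
standard complex computing $\Ext^*_B(M,B)$. By \eqref{depth}, we may subtract
the coboundary of a linear map $M\to B$ and assume $f_2=0$. Then
$\delta f(b,m,c)=0$ gives $f_1(b,-)\in\Hom_B(M,B)$, so $f_1=0$. Next,
$\delta f(m,m',c)=0$ says that $f_3(m,-)$ is an endomorphism of the right module
$M$. It is therefore left multiplication by a unique $g(m)\in B$. Finally
$\delta f(m,c,m')=0$ gives $g(m\cdot c)=g(m)c$. Thus $g=0$ and $f=0$.

\emph{Weight $0$.} By \eqref{ses} it suffices to show that
$\rho_\sigma\colon HH^1(B)\to H^2(K_\sigma)$ is onto. A cocycle in $K^2_\sigma$
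has components $f_1\colon B\ot M\to M$ and $f_2\colon M\ot B\to M$. The first
describes a self-extension of the injective left module $M$. After subtracting
the coboundary of a linear map $M\to M$, we may assume $f_1=0$. Then
$\delta f(b,m,c)=0$ says that $f_2(-,c)$ is an endomorphism of the left module
$M$. So $f_2(m,c)=m\cdot d(c)$ for a unique $d(c)\in B$. The equation
$\delta f(m,c,c')=0$ says that $d$ is a derivation. Hence $f=\rho_\sigma(d)$.
\end{proof}

Condition \eqref{depth} can always be arranged without changing the Hochschild
cohomology. Let $L$ be the path algebra of
$\bullet\to\bullet\leftarrow\bullet$, which has dimension $5$.

\begin{Lem}\label{tensor}
For any algebra $B'$, the algebra $B=B'\ot L\ot L$ satisfies \eqref{depth}, and
$HH^*(B)\simeq HH^*(B')$ compatibly with automorphisms of $B'$.
\end{Lem}

\begin{proof}
The algebra $L$ is hereditary and has no non-zero projective-injective module.
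The image of a homomorphism $DL\to L$ is both injective and projective, so
$\Hom_L(DL,L)=0$. The complex \eqref{reduced} gives $HH^*(L)=k$. Both claims
follow from the K\"unneth formula \cite[XI.3.1]{CE}.
\end{proof}

\section{Algebras with prescribed outer derivations}\label{s3}

\subsection{A rigid algebra with Heisenberg derivations}

Let $Q$ be the quiver with the ten vertices $0,1,2,3,t_1,t_2,v_1,v_2,w_1,w_2$
which is the union, for $i=1,2$, of the quivers
$$\xymatrix{ & 0\ar[dl]_{\alpha_i}\ar[dr]^{\alpha_{i+1}} & & \\
i\ar[rr]^{\beta_i}\ar[d]_{\xi_i} & & i+1\ar[r]^{\gamma_i} & t_i\\
v_i & & w_i\ar[ll]^{\eta_i}\ar[u]_{\zeta_i} & }$$
The two copies share the arrow $\alpha_2$, so $Q$ has $13$ arrows. Put
$$\Gamma=kQ/(\beta_1\gamma_1,\ \beta_2\gamma_2).$$
The numbers of non-zero paths starting at $0,1,2,3,w_1,w_2$ are $12,5,4,2,6,4$,
and the other four vertices are sinks. So $\dim\Gamma=37$.

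For $x,y,z\in k$, let $u_{x,y,z}$ be the automorphism of $\Gamma$ given by
$$\alpha_2\mapsto\alpha_2+x\,\alpha_1\beta_1,\qquad
\alpha_3\mapsto\alpha_3+y\,\alpha_2\beta_2+z\,\alpha_1\beta_1\beta_2$$
and fixing the vertices and the other arrows. These automorphisms form a group
$U$. Its action on $e_0\Gamma e_3$, in the basis
$(\alpha_1\beta_1\beta_2,\alpha_2\beta_2,\alpha_3)$, identifies $U$ with the
group of upper unitriangular $3\times3$ matrices. Its Lie algebra has the basis
$$d_1\colon\alpha_2\mapsto\alpha_1\beta_1,\qquad
d_2\colon\alpha_3\mapsto\alpha_2\beta_2,\qquad
d_3\colon\alpha_3\mapsto\alpha_1\beta_1\beta_2,$$
where each derivation vanishes on the remaining generators. These correspond to
the matrix units $E_{12},E_{23},E_{13}$. For $u=u_{x,y,z}$ we therefore have
\begin{equation}\label{ad}
u_*d_1=d_1-y\,d_3,\qquad u_*d_2=d_2+x\,d_3,\qquad u_*d_3=d_3.
\end{equation}

\begin{Lem}\label{gamma}
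$HH^1(\Gamma)=H^1(Q,k)\oplus\langle d_1,d_2,d_3\rangle$ and $HH^2(\Gamma)=0$.
Here $H^1(Q,k)$ is the cohomology of the underlying graph, represented by the
derivations which multiply each arrow by a scalar.
\end{Lem}

\begin{proof}
Modulo inner derivations, a derivation vanishes on the vertices and sends each
arrow to a combination of parallel paths. The only paths parallel to an arrow
and different from it are $\alpha_1\beta_1$, $\alpha_2\beta_2$ and
$\alpha_1\beta_1\beta_2$. Every such assignment respects the relations. The
inner derivations vanishing on the vertices come from $\bigoplus ke_i$, and they
are the coboundaries of the graph. This gives $HH^1$.

The second term of the minimal bimodule resolution of $\Gamma$ has one summand
for each relation \cite{Ha}. So $HH^2(\Gamma)$ is a subquotient of
$e_1\Gamma e_{t_1}\oplus e_2\Gamma e_{t_2}=0$.
\end{proof}

We now remove the summand $H^1(Q,k)$, keeping $d_1,d_2,d_3$ and creating no
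second cohomology. For $i=1,2$ define two $\Gamma$-modules, each one-dimensional
at the vertices of its support.
\begin{itemize}
\item $Y_i$ has support $\{0,i,i+1,t_i,v_i,w_i\}$. The arrow $\beta_i$ acts by
$0$, and $\alpha_i,\alpha_{i+1},\gamma_i,\xi_i,\eta_i,\zeta_i$ act by $1$.
\item $Y_i'$ has support $\{i,i+1,v_i,w_i\}$. The arrows
$\beta_i,\xi_i,\eta_i,\zeta_i$ act by $1$.
\end{itemize}
In each case we have listed all arrows with both ends in the support. The paths
$\alpha_1\beta_1$ and $\alpha_2\beta_2$ annihilate all four modules.

\begin{Lem}\label{modules}
Let $N$ be one of these four modules, and let $G_N$ be the subgraph of $Q$ formed
by the arrows acting by $1$. Then $\End_\Gamma(N)=k$ and
$\Ext^1_\Gamma(N,N)=H^1(G_N,k)\simeq k$. Moreover, restriction
$$H^1(Q,k)\to\bigoplus_NH^1(G_N,k)$$
is an isomorphism.
\end{Lem}

\begin{proof}
The graph $G_N$ is connected and contains the whole support, so
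$\End_\Gamma(N)=k$. A self-extension is given by a scalar $\varepsilon_a$ for
each arrow $a$ with both ends in the support. These scalars are subject to the
linearised relations and are taken modulo the coboundaries of $G_N$. For $Y_i'$
the relations impose nothing. For $Y_i$ the relation $\beta_i\gamma_i$ imposes
exactly $\varepsilon_{\beta_i}=0$. In both cases
$\Ext^1_\Gamma(N,N)=H^1(G_N,k)$, and $G_N$ has exactly one cycle.

Deleting $\alpha_2,\alpha_3,\beta_1,\beta_2$ from $Q$ leaves a spanning tree.
Among these four arrows, the cycles of $Y_1,Y_2,Y_1',Y_2'$ contain respectively
$\{\alpha_2\}$, $\{\alpha_2,\alpha_3\}$, $\{\beta_1\}$ and $\{\beta_2\}$, each
arrow once. So the four cycles form a basis of $H_1(Q,\mathbb Z)$.
\end{proof}

Regard $Y=Y_1\oplus Y_2\oplus Y_1'\oplus Y_2'$ as a $k^4$-$\Gamma$-bimodule and
put
$$\Lambda=\begin{pmatrix}k^4&Y\\0&\Gamma\end{pmatrix}.$$
This is a connected triangular algebra of dimension $4+20+37=61$. The group $U$
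acts trivially on $\Gamma/(\alpha_1\beta_1,\alpha_2\beta_2)$, and $Y$ is a module
over this quotient. Hence $U$ acts on $\Lambda$, fixing $k^4$ and $Y$ pointwise.
The derivations $d_j$ extend by zero, and \eqref{ad} remains valid.

\begin{Prop}\label{lambda}
The classes of $d_1,d_2,d_3$ form a basis of $HH^1(\Lambda)$, and
$HH^2(\Lambda)=0$.
\end{Prop}

\begin{proof}
We use Happel's long exact sequence \cite{Ha}, in the form given for triangular
matrix algebras in \cite{MP}:
\begin{multline*}
\cdots\to HH^j(\Lambda)\to HH^j(k^4)\oplus HH^j(\Gamma)\\
\to\bigoplus_N\Ext^j_\Gamma(N,N)\to HH^{j+1}(\Lambda)\to\cdots
\end{multline*}
The middle map is onto for $j=0$, because $\End_\Gamma(N)=k$. For $j=1$ it sends
a derivation $d$, up to sign, to the self-extensions given by the action of the
elements $d(a)$ on the modules $N$. It therefore kills $d_1,d_2,d_3$. By
Lemma~\ref{modules} it maps $H^1(Q,k)$ isomorphically onto the target. The claim
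now follows from Lemma~\ref{gamma}.
\end{proof}

\subsection{A large family without outer derivations}

Let $V=k^m$. For $\mu\in\Hom_k(V\ot V,V)$, let
$$C_\mu=\begin{pmatrix}k&V&V\\0&k&V\\0&0&k\end{pmatrix},$$
where $\mu$ is the product of the $(1,2)$ entry with the $(2,3)$ entry. This is
a connected triangular algebra of dimension $3(m+1)$.

\begin{Lem}\label{family}
Every class in $HH^2(C_\mu)$ is represented by a first order variation of $\mu$.
If $m\geq4$, the set $\mathcal O$ of those $\mu$ with $HH^1(C_\mu)=0$ is open
and non-empty.
\end{Lem}

\begin{proof}
The complex \eqref{reduced} is
$$k^3\to\End_k(V)^3\xrightarrow{\ \ell_\mu\ }\Hom_k(V\ot V,V)\to0,$$
where, up to sign,
$\ell_\mu(P,P',P'')=P''\mu-\mu(P\ot1)-\mu(1\ot P')$. This proves the first
claim. The first map has rank $2$. So $HH^1(C_\mu)=0$ exactly when
$\dim\ker\ell_\mu\leq2$, which is an open condition.

In the standard basis $(\epsilon_i)$ of $V$, put
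$\mu_0(\epsilon_i,\epsilon_j)=\delta_{ij}\epsilon_i$. Put
$\mu_1(\epsilon_i,\epsilon_j)=\sum_{l\neq i,j}\epsilon_l$ for $i\neq j$, and
$\mu_1(\epsilon_i,\epsilon_i)=0$. The kernel of $\ell_{\mu_0}$ consists of the
triples of diagonal matrices, with entries $a_i,b_i,c_i$, such that
$c_i=a_i+b_i$. A tensor in the image of $\ell_{\mu_0}$ has zero coefficient at
every triple $(i,j,l)$ of pairwise distinct indices.

If $h\in\ker\ell_{\mu_0}$ and $\ell_{\mu_1}(h)\in\im\ell_{\mu_0}$, it follows
that $c_l=a_i+b_j$ for all pairwise distinct $i,j,l$. As $m\geq4$, the families
$(a_i)$ and $(b_i)$ are then constant. So these $h$ form a space of dimension
$2$.

Over $k[t]_{(t)}$, choose a basis of the kernel of
$\ell_{\mu_0}+t\ell_{\mu_1}$. This kernel is a direct summand, so the values of
the basis vectors at $t=0$ are linearly independent. Comparing coefficients of
$1$ and $t$ shows that they are elements $h$ as above. The kernel thus has rank
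at most $2$, and $\mu_0+t\mu_1\in\mathcal O$ for all but finitely many $t\in k$.
\end{proof}

\section{Proof of the main result}\label{s4}

Fix $m\geq4$. For $\mu\in\mathcal O$ put
$$B_\mu=\Lambda\ot C_\mu\ot L\ot L,$$
and let $U$ act through the first factor. Then $B_\mu$ is connected and
triangular, $U$ fixes its idempotents, and \eqref{depth} holds by
Lemma~\ref{tensor}. The K\"unneth formula, Proposition~\ref{lambda} and
Lemma~\ref{family} give
\begin{equation}\label{low}
HH^1(B_\mu)=\langle d_1,d_2,d_3\rangle,\qquad HH^2(B_\mu)\simeq HH^2(C_\mu).
\end{equation}
In particular, the first order variations of $\mu$ span $HH^2(B_\mu)$.

The algebras $T_u(B_\mu)$ all have the same underlying vector space, of
dimension
$$2\cdot61\cdot3(m+1)\cdot25=9150(m+1)=n.$$
Their structure constants are polynomial in $u$ and $\mu$. We obtain a morphism
$$F\colon\GL_n\times U\times\mathcal O\to\Ass_n,\qquad
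(g,u,\mu)\mapsto g\cdot T_u(B_\mu),$$
with smooth irreducible source and image in $\Alg_n$.

\begin{Prop}\label{submersion}
The differential of $F$ is surjective at every point.
\end{Prop}

\begin{proof}
By equivariance we may take $g=1$. Put $A=T_u(B_\mu)$. The image of $dF$
contains the following cocycles.
\begin{enumerate}
\item Varying $g$ gives all coboundaries.
\item Replacing $u$ by $u\circ(1+\varepsilon d_j)$ changes only the right action
on $M$, by $\varepsilon\,m'\cdot d_j(b)$ for $m'\in M$ and $b\in B_\mu$. This
gives $\rho_u(d_j)$ for $j=1,2,3$.
\item Varying $\mu$ gives cocycles of weight $0$. Their images under $r$ are the
corresponding variations of $B_\mu$, and these span $HH^2(B_\mu)$.
\end{enumerate}
By Proposition~\ref{hh2} and \eqref{low}, the classes in (2) span the kernel of
$r\colon HH^2(A)\to HH^2(B_\mu)$. So the classes in (2) and (3) span $HH^2(A)$.
Together with (1), this gives all of $Z^2(A)$.
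\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{open} and Proposition~\ref{submersion}, the map $F$ is open and
its image consists of smooth points. The closure $Z$ of the image in $\Alg_n$ is
an irreducible component.

Let $U^\circ=\{u_{x,y,z}\mid(x,y)\neq(0,0)\}$, and put
$$\mathcal U=F(\GL_n\times U^\circ\times\mathcal O).$$
This is a non-empty open subset of $\Alg_n$ consisting of Frobenius algebras.

Let $u\in U^\circ$. By \eqref{ad} and \eqref{low}, $d_3$ is a non-zero class of
$HH^1(B_\mu)$ lying in $\ker(u_*-1)\cap\im(u_*-1)$. The centre of $B_\mu$ is
$k$, and the character of any simple $B_\mu$-module is fixed by $u$. By
Theorem~\ref{obstruction}, $HH^*(T_u(B_\mu))$ is not a BV algebra. This proves
(1).

The entries of $\mu$ occur among the structure constants of $T_u(B_\mu)$. So
$\mu\mapsto F(1,u,\mu)$ is injective, and $\dim Z\geq\dim\mathcal O=m^3$. This
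proves (2).

Finally, $F(1,1,\mu)=T_{\id}(B_\mu)$ is symmetric, which proves (3).
\end{proof}

\section{Examples}\label{s5}

\subsection{Rigid examples in positive characteristic}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $k$ have characteristic $p$. Let $P$ be the poset formed by four antichains,
of sizes $p+1,2,2,2$, with every element of one antichain below every element of
the next. Let $\sigma$ permute $p$ elements of the first antichain cyclically
and fix everything else.

The order complex $|P|$ is the join of the four antichains. Its reduced
cohomology is therefore concentrated in degree $3$, where it is the regular
representation of $\langle\sigma\rangle\simeq\mathbb Z/p$. The incidence algebra
satisfies $HH^*(kP)\simeq H^*(|P|,k)$, naturally in automorphisms of $P$
\cite{GS,Ci}.

Put $B=kP\ot L\ot L$. By Lemma~\ref{tensor}, $B$ satisfies \eqref{depth} and
$HH^1(B)=HH^2(B)=0$. So Proposition~\ref{hh2} gives $HH^2(T_\sigma(B))=0$.

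On $HH^3(B)$, the operator $\sigma_*$ is a single unipotent Jordan block of size
$p\geq2$. Moreover $B$ has centre $k$, and $\sigma$ fixes one of its vertices.
By Theorem~\ref{obstruction}, $HH^*(T_\sigma(B))$ is not a BV algebra.
\end{proof}

By Lemma~\ref{open}, the orbit of this algebra is open in the variety of
algebras. In characteristic zero an automorphism of finite order acts
semisimply on $HH^*(B)$. This is why Theorem~\ref{main} needs a unipotent group
of positive dimension.

\subsection{A one-parameter family}

For $B=\Lambda\ot L\ot L$ and $x\in k$, put $A_x=T_{u_{x,0,0}}(B)$. The algebra
$A_0$ is symmetric, so $HH^*(A_0)$ is a BV algebra by \cite{Tr}. For $x\neq0$,
the Nakayama automorphism of $A_x$ described in Section~\ref{s2} is unipotent,
and $HH^*(A_x)$ is not a BV algebra. The argument of Section~\ref{s4}, with the
factor $C_\mu$ omitted, shows that the same failure occurs on a whole
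neighbourhood of $A_x$.

\end{document}
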